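\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Tautological relations for multiscale differentials]{Relations in the tautological ring of moduli spaces of multiscale differentials}
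\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the tautological Chow ring of the moduli space of multiscale differentials in genus one, for every signature. All relations between the boundary strata come from divisors of units and from Getzler's relation. The ring injects into cohomology and is Gorenstein. We then prove that these last two properties fail for some signature in every genus $g\geq2$, and for all signatures when $g\geq7$. The obstruction is a point of infinite order on an elliptic curve cut out by the global residue condition.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\mu=(m_1,\ldots,m_n)$ be a tuple of integers with sum $2g-2$. Write $B\subset M_{g,n}$ for the locus of pointed complex curves on which $\sum m_ip_i$ is a canonical divisor, and $\Bb=\PP\Xi\overline{\mathcal M}_{g,n}(\mu)$ for its compactification by multiscale differentials \cite{bcggm}. By a \emph{stratum} of $\Bb$ we mean a connected component of the locally closed locus with a given enhanced level graph. This includes the components of $B$. The closures of the strata, decorated with $\psi$-classes, span the tautological ring $R^*(\Bb)\subset CH^*(\Bb)$, see \cite{cmz,dg}. Chow groups and cohomology have rational coefficients throughout.

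In genus zero, Devkota \cite{dev0} proved that $R^*(\Bb)=CH^*(\Bb)\cong H^*(\Bb)$ and found the relations between the strata. Chen and Yu \cite{cy} ask for a description of the tautological ring in positive genus, in the spirit of Faber's conjectures. In genus one, Devkota \cite{dev1} showed that the strata span the Hodge classes. He described the cohomological relations for certain signatures with at most four non-zero entries. He left open the relations for general $\mu$, and whether the tautological Chow ring injects into cohomology \cite[Question 1.3, Remark 1.6]{dev1}. Our first objective is to settle both questions.

Let $Z_k$ be the vector space with basis the $k$-dimensional strata. In genus one there are two sources of relations in $Z_k$.
\begin{itemize}
\item If $u$ is an invertible regular function on a stratum $S$ of dimension $k+1$, its divisor on $\overline S$ lies in $Z_k$. We call it a \emph{divisorial relation}.
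\item Suppose that $S$ has dimension $k+2$, and that the map $f:\Bb\to\Mb_{1,4}$ remembering four of the markings sends $S$ into $M_{1,4}$. Getzler's codimension two relation on $\Mb_{1,4}$ \cite{getzler} pulls back to $\overline S$. The result is an element of $Z_k$, well defined modulo divisorial relations (Lemma \ref{getzler-pullback}). We call it a \emph{Getzler relation}.
\end{itemize}

\begin{theorem}\label{main}
Let $g=1$ and let $\mu$ be arbitrary.
\begin{enumerate}
\item The maps $Z_k\to CH_k(\Bb)$ and $Z_k\to H_{2k}(\Bb)$ have the same kernel. It is spanned by the divisorial relations and the Getzler relations.
\item The cycle class map is an isomorphism from $R^*(\Bb)$ onto the ring of Hodge classes. The tautological ring of every connected component of $\Bb$ is Gorenstein.
\end{enumerate}
\end{theorem}

Here \emph{Gorenstein} means that the tautological zero-cycles span a line and the multiplication pairings into that line are perfect. The units that are needed are listed in Remark \ref{units}. Theorem \ref{main} is the analogue of Petersen's theorem on $\Mb_{1,n}$ \cite{petersen}.

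Our second objective is to show that genus one is the last genus with this behavior.

\begin{theorem}\label{failure}
In each of the following cases, $R^*(\Bb)$ contains a non-zero class that is algebraically equivalent to zero.
\begin{enumerate}
\item $g\geq2$ and $\mu=(2g+2,2,-2,-4)$.
\item $g\geq7$ and $\mu$ is any signature for which $B$ is non-empty. If $\mu$ is holomorphic, there is such a class on every non-hyperelliptic component.
\end{enumerate}
The class has codimension two if $g=2$, and three otherwise.
\end{theorem}

Together with \cite{dev0}, this gives:

\begin{corollary}
For a genus $g$ the following are equivalent: $g\leq1$; the cycle class map is injective on $R^*(\Bb)$ for all $\mu$; the tautological ring of each component of $\Bb$ is Gorenstein for all $\mu$.
\end{corollary}

We do not obtain a presentation for $g\geq 2$, and Theorem \ref{failure} makes no claim about Poincar\'e duality for the image of $R^*(\Bb)$ in cohomology. For hyperelliptic components and for genus three, see \cite{dl}.

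The proof of Theorem \ref{main} follows the strategy of \cite{getzler,petersen}, also used in \cite{dev0,dev1}. Relations correspond to Hodge classes in $\gr^W_{2j}H^{2j-1}$ of the strata, and these are studied with Eichler--Shimura theory. For general $\mu$ the strata are not configuration spaces, which is the difficulty met in \cite{dev1}. We show that the relevant classes come from the first Koszul homology of a ring of $\mathrm{SL}_2$-invariants. Above degree one this homology does not depend on which arrangement is removed, and classical invariant theory computes it. The same ring of invariants appears in Tavakol's work on $M_{1,n}^{ct}$ \cite{tavakol}.

For Theorem \ref{failure} we find a genus zero vertex whose residue condition defines an elliptic curve on which the analogue of the Manin--Drinfeld theorem fails. We carry a degree zero divisor from this curve into $\Bb$ and detect it by self-intersection. This last step is modeled on the construction of odd cohomology classes by Devkota and Grushevsky \cite{dg}.

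Section \ref{prelim} fixes notation and recalls the facts we use about the boundary. Section \ref{arrangements} treats arrangements in powers of the universal elliptic curve, and Section \ref{strata} reduces the genus one strata to them. Theorems \ref{main} and \ref{failure} are proved in Sections \ref{relations} and \ref{higher}.

\section{Preliminaries}\label{prelim}

\subsection{Multiscale differentials and boundary strata}\label{msd}
We refer to \cite{bcggm} for this subsection. The stack $\Bb$ is smooth and proper, and its boundary is a normal crossing divisor. Let $\Gamma$ be an enhanced level graph with levels $0,\ldots,-L$. Along a stratum with graph $\Gamma$, the boundary has one branch for each level passage and one for each horizontal edge.

A twisted differential assigns a non-zero form $\omega_v$ to each component $C_v$ of the curve. At a horizontal edge the two forms have simple poles with opposite residues. At a vertical edge of enhancement $\kappa$, the upper and lower forms are
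\[
(a\,u^{\kappa}+\cdots)\frac{du}{u},\qquad (b\,v^{-\kappa}+\cdots)\frac{dv}{v},\qquad ab\neq0 .
\]
A \emph{prong-matching} at this edge is an element $\sigma$ of the tensor product of the two cotangent lines such that
\begin{equation}\label{prong}
\sigma^{\kappa}=-\frac ab\,(du\otimes dv)^{\kappa}.
\end{equation}
The \emph{global residue condition} (GRC) concerns each level $i$ and each connected component of the subgraph $\Gamma_{>i}$ that has no marked pole. It requires the residues at the lower ends of the edges joining this component to level $i$ to add up to zero.

Let $W_\Gamma$ parametrize pointed stable curves with dual graph identified with $\Gamma$, together with a twisted differential satisfying the GRC and a prong-matching at each vertical edge. A torus $T$ of dimension $L+1$, isogenous to the torus that rescales the levels, acts on $W_\Gamma$. The quotient $W_\Gamma/T$ maps finitely onto the union of the strata with graph $\Gamma$. Since coefficients are rational, we pass freely between stacks and coarse spaces.

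\subsection{Normal bundles and the tautological ring}

\begin{lemma}\label{torsion}
Let $S$ be a stratum in genus one. The cotangent lines at the markings and nodes, and the normal lines to the branches of the boundary, are torsion line bundles on any finite \'etale cover of $S$ on which they are defined.
\end{lemma}
\begin{proof}
The cotangent lines are pulled back from spaces $M_{0,r}$ and $M_{1,r}$, where they are torsion. The normal line belonging to a horizontal edge is the product of the two tangent lines at the node.

Let $N_1,\ldots,N_L$ be the normal lines of the vertical branches, and $t_1,\ldots,t_L$ local equations for these branches. Near a component $C_v$ of level $-i$, the universal differential is $t_1^{\ell_1}\cdots t_i^{\ell_i}$ times a form converging to $\omega_v$, where the $\ell_j$ are positive integers. Let $x$ be a special point of $C_v$, at which $\omega_v$ has order $m$. Taking the leading coefficient at $x$ gives
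\[
\cO(-1)\otimes N_1^{\ell_1}\otimes\cdots\otimes N_i^{\ell_i}\cong (T_x^*)^{m+1}.
\]
The claim follows by induction on $i$, starting from $i=0$.
\end{proof}

The ring $R^*(\Bb)$ is spanned by pushforwards of monomials in $\psi$-classes from finite covers of closures of strata \cite[Theorem 1.5]{cmz}, \cite[\S2]{dg}. By Lemma \ref{torsion} and induction on the degree of the monomial, in genus one it is spanned by the closures of the strata alone.

In higher genus we use the following, see \cite[Proposition 4.4 and \S7]{cmz} and \cite[\S2]{dg}.

\begin{proposition}\label{normal}
Suppose $\Gamma$ has no horizontal edge, and let $D$ be the closure of a stratum with graph $\Gamma$. Then $D$ is smooth, with normal bundle $N_1\oplus\cdots\oplus N_L$. There are finite surjective maps
\[
D\xleftarrow{\ c\ }D^s\xrightarrow{\ q\ }B_0\times\cdots\times B_L,
\]
where $B_i$ is a component of the compactified generalized stratum at level $-i$. If an edge $e$ joins levels $-i+1$ and $-i$, then
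\[
-c^*c_1(N_i)=q^*\big((a\psi_{e^+}+E^+)+(a\psi_{e^-}+E^-)\big),
\]
where $a>0$ and $E^+,E^-$ are effective boundary $\Q$-divisors on $B_{i-1},B_i$ respectively.
\end{proposition}

\subsection{Hodge classes and arrangements}\label{hodge}
For a graded-polarizable mixed Hodge structure $M$, put
\[
\Hg_j M=\Hom\big(\Q(-j),\gr^W_{2j}M\big).
\]
This functor is exact, because polarizable pure Hodge structures are semisimple. We call an element of $\Hg_jH^i$ a Hodge class of \emph{excess} $2j-i$. On a smooth variety the excess is non-negative.

Let $X$ be smooth, and let $U$ be the complement of a collection of smooth connected divisors $D$ which is locally isomorphic to a hyperplane arrangement. The Leray spectral sequence of $U\subset X$ is a multiplicative spectral sequence of mixed Hodge structures (see \cite{totaro,bibby,dupont}):
\begin{equation}\label{leray}
E_2^{p,q}=\bigoplus_{F}H^p(F)(-q)\otimes OS_F\ \Longrightarrow\ H^{p+q}(U).
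\end{equation}
Here $F$ runs over the codimension $q$ components of intersections of the divisors, and $OS_F$ is a vector space. Row $0$ is $H^*(X)$. Row $1$ is $\bigoplus_DH^*(D)e_D$, where $e_D$ has degree one and weight two, and $d_2e_D=[D]$. Classes in row $q$ have excess at least $q$.

We say that $U$ has \emph{linear type} if every $H^i(U)$ is a sum of copies of $\Q(-i)$. By \eqref{leray}, this holds for the complement of finitely many hyperplanes in an affine space, and for the complement of finitely many codimension one cosets in a torus. In both cases $H^1$ is spanned by logarithmic derivatives of units, since the ambient space has this property and has trivial Picard group.

\section{Cohomology of elliptic arrangements}\label{arrangements}

\subsection{A ring of invariants}
Let $V$ be the standard representation of $\mathrm{SL}_2$. For a finite-dimensional $\Q$-vector space $H$, put
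\[
I(H)=\bigoplus_jI_j(H),\qquad I_j(H)=\Big(\bigwedge\nolimits^{2j}(V\otimes H)\Big)^{\mathrm{SL}_2}.
\]
This is a commutative ring with $I_1(H)=\Sym^2H$. Write $q_{\alpha\beta}\in I_1(H)$ for the element $\alpha\beta$. The next lemma is a form of the classical fundamental theorems for $\mathrm{SL}_2$.

\begin{lemma}\label{sft}
The map $P=\Sym(\Sym^2H)\to I(H)$ is surjective. Its kernel $J$ is generated by the subspace $J_2\cong\Sym^4H$ spanned by the elements
\begin{equation}\label{three}
q_{\alpha\beta}q_{\gamma\delta}+q_{\alpha\gamma}q_{\beta\delta}+q_{\alpha\delta}q_{\beta\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\bigwedge^4V=0$, we have $q_{\alpha\alpha}^2=0$ in $I(H)$, and \eqref{three} is the polarization of this identity. Let $P'$ be the quotient of $P$ by \eqref{three}. The map $P'_j\to I_j$ is a map of polynomial functors of degree $2j$ in $H$. It is therefore enough to check bijectivity on the multilinear parts for $H=\Q^{2j}$.

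The multilinear part of $P_j$ has a basis of perfect matchings of $2j$ points on a circle. That of $I_j$ is $(V^{\otimes2j})^{\mathrm{SL}_2}$, which is spanned by the matchings and has dimension equal to the $j$th Catalan number. Relation \eqref{three} expresses a matching with a crossing through two matchings of smaller total chord length. So the multilinear part of $P'_j$ is spanned by the non-crossing matchings, which are counted by the same Catalan number.
\end{proof}

\subsection{Classes of excess at most one}\label{setup}
Fix integers $m_1,\ldots,m_r$ with sum zero, possibly all zero. Let $\cE\to Y$ be the universal elliptic curve over a connected open modular curve of full level $M$. We take $M$ sufficiently divisible. In particular $12\mid M$, so that the square of the Dedekind eta function trivializes the Hodge bundle. Let $\cA$ be a connected component of
\[
\Big\{(x_1,\ldots,x_r)\in\cE^r:\ x_1=0,\ \sum m_ix_i=0\Big\},
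\]
and let $U\subset\cA$ be the open set where the $x_i$ are distinct. We assume that $U$ is non-empty.

After translation by a torsion section, $\cA$ is an abelian scheme isomorphic to a power of $\cE$. Let $H_0$ be the space of rational linear forms $\sum a_ix_i$ with $\sum a_i=0$. Then $H=\Hom(\cA,\cE)\otimes\Q$ is the quotient of $H_0$ by $\sum m_ix_i$. Each irreducible component $D$ of $\cA\setminus U$ has the form $\chi_D=\tau_D$, with $\chi_D:\cA\to\cE$ a primitive homomorphism and $\tau_D$ a torsion section. Up to scalars, the $\chi_D$ are the non-zero images of the forms $x_i-x_j$. The squares of these forms span $\Sym^2H_0$, so
\begin{equation}\label{span}
\text{the elements }q_D=\chi_D^2\text{ span }\Sym^2H.
\end{equation}

\begin{proposition}\label{elliptic}
The variety $U$ has the following properties.
\begin{enumerate}[(a)]
\item $\Hg_jH^{2j}(U)=0$ for $j\geq1$.
\item $\gr_2^WH^1(U)$ is spanned by logarithmic derivatives of units.
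\item $\Hg_2H^3(U)$ is spanned by the pullbacks of $\Hg_2H^3(M_{1,4})$ under the maps remembering four of the marked points.
\item $\Hg_jH^{2j-1}(U)=0$ for $j\geq3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $V$ as the local system of first cohomology groups of $\cE\to Y$. Since $Y$ is an affine curve, the eigenspaces of multiplication by an integer on $\cA$ give a decomposition
\[
H^p(\cA)=H^0\Big(Y,\bigwedge\nolimits^p(V\otimes H)\Big)\oplus H^1\Big(Y,\bigwedge\nolimits^{p-1}(V\otimes H)\Big).
\]
The first summands form the ring $I=I(H)$, in which $[D]=q_D$. The local systems are sums of Tate twists of $\Sym^aV$. By Eichler--Shimura theory \cite{zucker}, the Hodge types of $H^1(Y,\Sym^aV)$ are among $(a+1,0)$, $(0,a+1)$ and $(a+1,a+1)$. A summand $\Sym^aV$ thus contributes to the second term only Hodge classes of excess $a+1$.

The same description applies to each $D$, with $H$ replaced by $H/\chi_D$. Put $\mathsf E=\gr_2^WH^1(Y)$. The Hodge classes of small excess on the page $E_2$ of \eqref{leray} are then
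\[
\text{excess }0:\quad I,\qquad\qquad
\text{excess }1:\quad (\mathsf E\otimes I)\oplus\bigoplus_DI(H/\chi_D)\,e_D .
\]
By \eqref{span} and Lemma \ref{sft}, the elements $d_2e_D=q_D$ generate the ideal $I_{>0}$. Hence $I_{>0}$ and $\mathsf E\otimes I_{>0}$ consist of boundaries. This proves (a). It also shows that in excess one, row $0$ contributes only $\mathsf E$, in degree one.

To treat row $1$, consider the Koszul complex
\[
K=I\otimes\bigwedge\Big(\bigoplus_D\Q e_D\Big),\qquad de_D=q_D,
\]
graded by $\deg I_j=j$ and $\deg e_D=1$. Multiplicativity gives a map of complexes from $K$ to the Hodge classes of $(E_2,d_2)$. It is injective on $K_0=I$. It maps $K_1$ onto the excess one part of row $1$, since $I(H)\to I(H/\chi_D)$ is surjective. Every $d_2$-cycle in that part therefore lifts to a Koszul cycle. So for $j\geq2$, the degree $j$ part of $H_1(K)$ surjects onto $\Hg_jH^{2j-1}(U)$.

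Let $N$ be the kernel of $\bigoplus_D\Q e_D\to\Sym^2H$. By \eqref{span}, $K$ is the tensor product of $\bigwedge N$, with zero differential, and the complex computing $\mathrm{Tor}^P(I,\Q)$. Lemma \ref{sft} gives
\[
H_1(K)=N\oplus J/P_{>0}J=N\oplus\Sym^4H,
\]
with the two summands in degrees one and two. This proves (d), and gives a surjection
\[
\rho:\Sym^4H\longrightarrow\Hg_2H^3(U).
\]
Explicitly, if an element of $J_2$ is written as $\sum a_Dq_D$ with $a_D\in\Sym^2H$, then $\rho$ sends it to the class of $\sum a_De_D$.

We now prove (c). Suppose first that $r\leq3$. The element $\chi_D^3\alpha$ is represented, up to a scalar, by $q_{\chi_D\alpha}e_D$. This vanishes in $E_2$, as $q_{\chi_D\alpha}$ restricts to zero on $D$. For $r\leq3$ the products $(x_i-x_j)^3\alpha$ span $\Sym^4H_0$, so $\rho=0$.

Suppose that $r\geq4$. For a four-element set $A$ of indices, let $H_A\subset H_0$ consist of the forms involving only these indices. The construction of $\rho$ applies equally to $M_{1,4}$ inside the third power of the universal curve over $M_{1,1}$. The forgetful map $U\to M_{1,4}$ extends to the ambient abelian schemes. By the explicit formula for $\rho$, the image of $\Sym^4H_A$ consists of pullbacks from $M_{1,4}$.

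It remains to see that the subspaces $\Sym^4H_A$ span $\Sym^4H_0$. Use the basis $y_i=x_i-x_1$. A monomial in at most three of the $y_i$ lies in one of these subspaces. A squarefree monomial $y_ay_by_cy_d$ occurs with coefficient $4$ in
\[
(y_a-y_b)^2(y_c-y_d)^2\in\Sym^4H_{\{a,b,c,d\}},
\]
and every other monomial in this product involves at most three variables. This proves (c).

Finally, $\gr^W_2H^1(U)$ is an extension of $N$ by $\mathsf E$. The space $\mathsf E$ is spanned by modular units, by the Manin--Drinfeld theorem \cite{drinfeld}. As the Hodge bundle is trivial, every torsion section of $\cE$ is equal to the zero section in $\Pic(\cE)\otimes\Q$. By the theorem of the cube, $\chi\mapsto\chi^*\cO(0)$ is quadratic and factors through a linear map $\Sym^2H\to\Pic(\cA)\otimes\Q$. So if $\sum n_Dq_D=0$, a multiple of $\sum n_DD$ is the divisor of a unit on $U$. This proves (b).
\end{proof}

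\section{Structure of the strata in genus one}\label{strata}
In this section and the next, $g=1$. The \emph{core} of a level graph is its genus one vertex if there is one, and its unique cycle otherwise. Every other vertex is rational and has a unique edge leading towards the core, which we call its \emph{parent edge}.

\begin{lemma}\label{grc}
Every edge that occurs in a global residue condition has enhancement one and is the parent edge of its lower vertex.
\end{lemma}
\begin{proof}
Consider a component of $\Gamma_{>i}$ without marked poles, of arithmetic genus $h\leq1$. All edges leaving it go down. Adding the degrees of its differentials gives
\[
\sum_{\text{legs}}m_j+\sum_{\text{edges leaving}}(\kappa_e-1)=2h-2.
\]
All terms on the left are non-negative. Hence they vanish and $h=1$, so the component contains the core.
\end{proof}

If the core is a genus one vertex, we replace $W_\Gamma$ by the finite cover obtained by adding a level structure on that component, as in Section \ref{setup}. We can then trivialize the cotangent lines at all special points, using only the underlying pointed curves and the level structure. We fix such trivializations.

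\begin{proposition}\label{product}
Every connected component of $W_\Gamma$ is a product $U\times A$, where $A$ is the complement of a hyperplane arrangement in an affine space. If the core is a cycle, $U$ is the complement of finitely many codimension one cosets in a torus. Otherwise $U$ is as in Section \ref{setup}.
\end{proposition}
\begin{proof}
We first ignore the GRC and begin with the core. If it is a genus one vertex, the possible pointed curves form a disjoint union of varieties $U$ as in Section \ref{setup}. The leading coefficient of the differential at $x_1$ adds a factor $\C^*$, which we put into $A$.

If the core is a cycle, choose on each of its components the coordinate with the two nodes of the cycle at $0$ and $\infty$ and a third special point at $1$. The differential is $c\,z^{a}\prod(z-z_j)^{m_j}dz$. Its leading coefficients at $0$ and $\infty$ are, up to sign, monomials in $c$ and the $z_j$. So the matching of residues and the equations \eqref{prong} along the cycle are binomial equations in the variables $c$, $z_j$ and $\sigma_e$. They define a finite disjoint union of cosets of a subtorus, from which we remove the loci $z_i=z_j$.

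Now add the remaining vertices one at a time, moving away from the core. Let $v$ have parent edge $e$, placed at $\infty$, and $s$ other special points. Let $F_s$ be the space of $s$ distinct points of $\C$ modulo translation. There are three cases.
\begin{itemize}
\item If $e$ is horizontal, $\omega_v$ is determined by its residue at $e$. The vertex contributes a factor $M_{0,s+1}$.
\item If $\kappa_e=1$, the prong-matching is unique. Up to translation there is exactly one affine coordinate in which $\omega_v=\prod(z-z_j)^{m_j}dz$. The vertex contributes a factor $F_s$.
\item If $\kappa_e>1$, we may choose $\sigma_e\neq 0$ freely, and \eqref{prong} then determines $\omega_v$. The cotangent line on the parent side is trivialized, so $\sigma_e$ is a non-zero cotangent vector at $\infty$. This is the same as an affine coordinate up to translation, and the factor is again $F_s$.
\end{itemize}
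All these factors are complements of hyperplane arrangements. By Lemma \ref{grc}, only vertices of the second kind with $\sum m_j=0$ enter the GRC. For them $\Res_\infty\omega_v=\sum m_jz_j$. The GRC is thus a system of linear equations with constant coefficients on the product of the factors $F_s$.
\end{proof}

\begin{proposition}\label{open}
Every stratum $S$ of $\Bb$ has properties (a)--(d) of Proposition \ref{elliptic}. In (c) we use the forgetful maps $f:\Bb\to\Mb_{1,4}$ with $f(S)\subset M_{1,4}$.
\end{proposition}
\begin{proof}
We first check the properties for a component $U\times A$ of $W_\Gamma$. If the core is a cycle, this product has linear type. Its only classes of excess at most one lie in $H^0$ and $H^1$, and $H^1$ is spanned by units.

Suppose the core is a genus one vertex. A class in $H^i(A)$ has excess $i$. By the K\"unneth formula and Proposition \ref{elliptic}(a), the only Hodge classes of excess at most one on $U\times A$ are those of $U$ together with $H^1(A)$. So (a)--(d) hold. Each special point of the core is a marking or leads to a tree containing one. Hence the maps $U\to M_{1,4}$ in (c) are induced by forgetful maps of $\Bb$.

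To descend to $S$, choose a special point on each level and take the leading coefficient of the differential there. This gives a map $W_\Gamma\to(\C^*)^{L+1}$, equivariant for an isogeny $T\to(\C^*)^{L+1}$. Its fiber over $1$ is smooth and is finite and surjective over $W_\Gamma/T$. Let $S'$ be a component of this fiber lying over $S$. The composition of pullback, restriction and transfer
\[
H^*(S)\to H^*(W_\Gamma)\to H^*(S')\to H^*(S)
\]
is multiplication by a positive number. The first map is therefore injective, which gives (a), (c) and (d). The transfer of $d\log u$ is $d\log\mathrm{Nm}(u)$, which gives (b).
\end{proof}

\begin{remark}\label{units}
The proof shows that the following functions, through their norms, give all divisorial relations: the equations of the hyperplanes in $A$; the characters and the equations of the cosets attached to a cycle; modular units; and the elliptic units attached to linear relations among the squares $\chi_D^2$.
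\end{remark}

\section{Relations in genus one}\label{relations}
Fix $k$, and let $X_d\subset\Bb$ be the union of the strata of dimension at most $d$. For a proper space $X$, let $\mathsf A(X)$ be the space of Hodge classes in $\gr^W_{-2k}H_{2k}(X)$. Then $\mathsf A(X_k)=Z_k$.

Let $d=k+j$ with $j\geq1$. Take the long exact sequence in Borel--Moore homology of $X_{d-1}\subset X_d$, and apply Poincar\'e duality on the strata. By Proposition \ref{open}(a) we obtain an exact sequence
\begin{equation}\label{exact}
\bigoplus_{\dim S=d}\Hg_jH^{2j-1}(S)\xrightarrow{\ \partial\ }\mathsf A(X_{d-1})\longrightarrow\mathsf A(X_d)\longrightarrow0.
\end{equation}
For $j=1$ the map $\partial$ sends $d\log u$ to the divisor of $u$. By Proposition \ref{open}(b), $\mathsf A(X_{k+1})$ is the quotient of $Z_k$ by the divisorial relations. These relations hold in $CH_k(X_{k+1})$. So if $\mathsf T$ denotes the image of $Z_k$ in $CH_k(X_{k+1})$, then
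\begin{equation}\label{first}
Z_k/\langle\text{divisorial relations}\rangle\ \cong\ \mathsf T\ \cong\ \mathsf A(X_{k+1}).
\end{equation}

Let $\gamma\in CH_2(\partial\Mb_{1,4})$ be Getzler's combination of codimension two strata. We use two facts about it. It vanishes in $CH_2(\Mb_{1,4})$ by \cite{pandharipande}. Every cohomological relation among the codimension two strata of $\Mb_{1,4}$ is a combination of $\gamma$ and of WDVV relations pushed forward from the boundary divisors, by \cite{getzler,petersen}.

Let $S$ be a stratum of dimension $k+2$, and $f$ a forgetful map with $f(S)\subset M_{1,4}$. Since $\Mb_{1,4}$ is smooth, there is a refined product $[\overline S]\cdot_f\gamma$, supported on $\overline S\cap f^{-1}(\partial\Mb_{1,4})$ \cite[\S8.1]{fulton}. Denote its image in $CH_k(X_{k+1})$ by $G_{S,f}$. It vanishes in $CH_k(\Bb)$, because $\gamma$ vanishes in $CH_2(\Mb_{1,4})$.

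\begin{lemma}\label{getzler-pullback}
The class $G_{S,f}$ lies in $\mathsf T$. By \eqref{first}, it defines an element of $Z_k$ modulo divisorial relations.
\end{lemma}
\begin{proof}
The normalization $\widehat S$ of $\overline S$ is a smooth stack with normal crossing boundary, and its strata are finite \'etale over strata of $\Bb$. We compute the refined product on $\widehat S$. By the localization sequence, it is enough to show that it restricts to zero on each $(k+1)$-dimensional stratum $S'$ of $\widehat S$. We may therefore work on the open set $S\cup S'$.

Let $\delta$ be the normalization of a closed codimension two stratum of $\Mb_{1,4}$, with normal bundle $N_\delta$. Each local branch of $\delta$ is cut out by two smoothing parameters of nodes. Their pullbacks do not vanish on $S$, so each is a unit times a power of the local equation of $S'$. The preimage of the branch is thus either empty or a Cartier divisor $mS'$. By the excess intersection formula \cite[\S6.3]{fulton}, the contribution of $\delta$ is a sum of pushforwards of classes
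\[
m\big(c_1(f^*N_\delta)-m\,c_1(N_{S'/\widehat S})\big)
\]
from finite \'etale covers of $S'$.

The second term vanishes by Lemma \ref{torsion}. The first is a sum of $\psi$-classes at nodes. It vanishes because $f(S')$ lies in a single open stratum of $\Mb_{1,4}$, whose vertices have genus at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{open}(d) and \eqref{exact}, the map $\mathsf A(X_{k+2})\to\mathsf A(\Bb)$ is an isomorphism. By Proposition \ref{open}(c), $\mathsf A(\Bb)$ is then the quotient of $\mathsf A(X_{k+1})$ by the classes $\partial(f^*\beta|_S)$, with $(S,f)$ as above and $\beta\in\Hg_2H^3(M_{1,4})$.

Consider the boundary of $\beta$ in $\gr^W_{-4}H_4(\partial\Mb_{1,4})$. The boundary strata of $\Mb_{1,4}$ are finite quotients of products of spaces $M_{0,r}$ with at most one $M_{1,r}$. They satisfy (a), by Proposition \ref{elliptic} with all $m_i=0$. So the boundary of $\beta$ is a combination of two-dimensional strata, and this combination vanishes in $H_4(\Mb_{1,4})$. The WDVV relations already hold in $H_4(\partial\Mb_{1,4})$. Hence the boundary of $\beta$ is a multiple of the class of $\gamma$.

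Under the identification $H_4(\partial\Mb_{1,4})\cong H^4(\Mb_{1,4},M_{1,4})$, the homology class of $G_{S,f}$ is obtained by pulling back the class of $\gamma$ and capping with $[\overline S]$ \cite[\S19.2]{fulton}. By naturality of the boundary map, $\partial(f^*\beta|_S)$ is a multiple of the homology class of $G_{S,f}$.

In view of \eqref{first} and Lemma \ref{getzler-pullback}, the kernel of $Z_k\to H_{2k}(\Bb)$ lies in the span of the divisorial and Getzler relations. All of these hold in $CH_k(\Bb)$. This proves (1).

The strata span $R^*(\Bb)$, so the cycle class map is injective on it. By \eqref{exact} its image consists of all Hodge classes, as was first shown in \cite[Theorem 1.2]{dev1}. By semisimplicity, each even cohomology group is the direct sum of its Hodge classes and a Hodge structure without Hodge classes. Poincar\'e duality respects this decomposition, so it is perfect on the Hodge classes of each connected component. This proves (2).
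\end{proof}

\section{Homologically trivial classes in higher genus}\label{higher}
In genus one the GRC involves only double poles, where it is linear. From genus two on it can involve a pole of order four, where it is cubic.

\subsection{An elliptic curve in the boundary}
Consider the differentials
\[
\omega=\frac{t^6(t-x)^2}{(t-y)^2(t-w)^4}\,dt
\]
on $\PP^1$. Name the points $x,0,y,w,\infty$ by $a,b,c,d,e$. The orders of $\omega$ there are $2,6,-2,-4,-4$. The coordinates $(x:y:w)$ extend to Kapranov's birational morphism $\Mb_{0,5}\to\PP^2$. Expanding at infinity gives $\Res_e\omega=-2F$, where
\[
F=(y+2w)x^2-(3y^2+8yw+10w^2)x+2y^3+6y^2w+10yw^2+10w^3 .
\]
Let $C$ be the cubic $F=0$. It contains the point $P=(1:0:0)$. Define the degree zero divisor
\[
\varepsilon=(C\cap\{x=0\})-3P .
\]
Its support is disjoint from $M_{0,5}$.

\begin{lemma}\label{cubic}
The cubic $C$ is smooth, and $\varepsilon$ has infinite order in $\Pic^0(C)$.
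\end{lemma}
\begin{proof}
Put $w=1$ and $u=y+2$, so that
\[
F=ux^2-(3u^2-4u+6)x+(2u^3-6u^2+10u-2).
\]
With $v=2ux-(3u^2-4u+6)$, the equation of $C$ becomes
\[
v^2=u^4+12u^2-40u+36 .
\]
The function $s=(3v+u^2-10u+18)/u^2$ satisfies
\begin{equation}\label{quadratic}
(s-4)(s+2)u^2+20(s-1)u-36s+28=0,
\end{equation}
whose discriminant in $u$ is $144(s^3-12s+9)$. The coefficients of $F$ as a polynomial in $x$ are coprime. It follows that $C$ is irreducible and birational over $\Q$ to the elliptic curve
\[
r^2=s^3-12s+9 .
\]
A plane cubic of geometric genus one is smooth, so this is an isomorphism.

The line $y+2w=0$ cuts out $2P+P'$ with $P'=(-1:-6:3)$. Thus $\varepsilon\sim P'-P$. The points $P$ and $P'$ are the two zeros of $u$, with $v=6$ and $v=-6$ respectively. The function $s$ has a pole at $P$, so $P$ is the origin of the Weierstrass model. At $P'$ we have $v=-6+\frac{10}3u+O(u^2)$. So $s$ is finite there, and \eqref{quadratic} gives $s=7/9$. Hence $P'=(7/9,\pm10/27)$. Its coordinates are not integers, so it has infinite order by the Nagell--Lutz theorem.
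\end{proof}

\subsection{The level graphs}
We use three graphs without horizontal edges. In each of them, level $-1$ consists of one rational vertex with the five points $a,\ldots,e$ and the orders above. The point $e$ is joined, by an edge of enhancement $3$, to a top level vertex $v_1$ of genus two with no other half-edge.
\begin{enumerate}[(i)]
\item For $g=2$ and $\mu=(6,2,-2,-4)$, the points $a,b,c,d$ are the markings.
\item For $g\geq3$ and $\mu=(2g+2,2,-2,-4)$, the points $a,c,d$ are markings. The point $b$ is joined, with enhancement $7$, to a vertex of genus $g-2$ at level $-2$ that carries the remaining marking.
\item For $g\geq7$ and arbitrary $\mu$, the points $c,d$ are joined, with enhancements $1,3$, to a second top level vertex $v_2$ of genus two. The points $a,b$ are joined, with enhancements $3,7$, to a vertex of genus $g-6$ at level $-2$ that carries all the markings.
\end{enumerate}

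At level $-1$ the GRC is the single equation $\Res_e\omega=0$. Indeed, the extra condition $\Res_c\omega+\Res_d\omega=0$ in (iii) follows from it by the residue theorem. In (ii) there is no condition at level $-2$. In (iii) the bottom vertex has signature $(\mu,-4,-8)$, and the residues at its last two poles must be opposite.

In positive genus, any residues that sum to zero and are non-zero at the simple poles are realized in the given signature \cite[Theorem 1.1]{gt}. In (iii) we may take the residues of any differential of type $\mu$, followed by $1$ and $-1$. So the generalized strata at level $-2$ are non-empty. They have positive dimension, as the vertex has positive genus. Thus each of the three graphs occurs in the boundary.

\begin{proposition}\label{nonzero}
Let $i:D\hookrightarrow\Bb$ be the closure of any stratum with one of these graphs, and let $L\in\{1,2\}$ be its codimension. Then $D$ supports a non-zero class in $R^{L+1}(\Bb)$ that is algebraically equivalent to zero.
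\end{proposition}
\begin{proof}
The enhanced graph has no automorphisms. The part of the curve belonging to the rational vertex therefore defines a morphism $D\to\Mb_{0,5}$. Composing with Kapranov's morphism gives a surjection $p:D\to C$. Put
\[
z=i_*p^*\varepsilon .
\]
The divisor $p^*\varepsilon$ is supported on the boundary of $D$, so $z$ is a combination of closures of strata. It is algebraically equivalent to zero because $\varepsilon$ is. By the self-intersection formula,
\begin{equation}\label{self}
i^*z=c_1(N_1)\cdots c_1(N_L)\cdot p^*\varepsilon .
\end{equation}

We use the notation of Proposition \ref{normal}. The level $B_1$ is a curve birational to $C$, and $p\circ c$ factors through it. Choose an irreducible complete curve $K_0\subset B_0$ which meets the interior and along which the pointed curve at $v_1$ varies. If $L=2$, also choose an irreducible complete curve $K_2\subset B_2$ meeting the interior.

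A $\psi$-class has positive degree on every complete curve in $\Mb_{g,n}$ that meets $M_{g,n}$ \cite[Theorem 0.4]{keel}. Apply Proposition \ref{normal} to the edge at $e$ and, if $L=2$, to the edge at $b$. Modulo classes from $B_1$, the class $c^*c_1(N_1)$ is the pullback of a class $\nu_0$ on $B_0$ with $\nu_0\cdot K_0<0$. Likewise $c^*c_1(N_2)$ is the pullback of a class $\nu_2$ on $B_2$ with $\nu_2\cdot K_2<0$. The classes from $B_1$ do not contribute to \eqref{self}, since $\varepsilon$ also comes from that curve.

Let $\Theta\subset D^s$ be an irreducible subvariety mapping finitely onto $K_0\times B_1\times K_2$. Restrict \eqref{self} to $\Theta$ and push forward to $C$. The result is a positive multiple of
\[
(\nu_0\cdot K_0)(\nu_2\cdot K_2)\,\varepsilon .
\]
When $L=1$, omit the factors involving $K_2$. This class is non-zero in $CH_0(C)$ by Lemma \ref{cubic}, so $z\neq0$.
\end{proof}

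\begin{proof}[Proof of Theorem \ref{failure}]
By Proposition \ref{nonzero}, only the statement about components remains. Let $\mu$ be holomorphic and $g\geq7$.

A stable curve with graph (iii) is not hyperelliptic. A hyperelliptic involution would preserve the component $v_2$ and act on it with rational quotient. It would also exchange the two nodes on that component, because the quotient graph is a tree. But one of these nodes is a double zero in genus two, and so is a Weierstrass point. Hence $D$ lies in a non-hyperelliptic component.

By \cite{kz}, there is only one such component unless all $m_i$ are even. In that case there are two, distinguished by the parity
\[
\sum_j(\mathrm{ind}\,\alpha_j+1)(\mathrm{ind}\,\beta_j+1)\pmod 2,
\]
where $(\alpha_j,\beta_j)$ is a symplectic basis of curves and $\mathrm{ind}$ is the winding number. On a smooth surface near $D$, choose a basis made of symplectic bases of the vertices and two further pairs, each containing a vanishing cycle. All enhancements are odd, so the vanishing cycles have odd winding number and these two pairs contribute zero. The parity is therefore the sum of the parities of the vertices.

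Both parities occur for the bottom signature $(\mu,-4,-8)$ by \cite{boissy}. When the bottom vertex has genus one, they are given by rotation numbers one and two. So $D$ can be chosen in either component.
\end{proof}

\begin{remark}
The same construction can be made for $\mu=(6,2,-3,-3)$. The cubic is again smooth, and exchanging $y$ and $w$ is an involution of it that fixes $P$ and $\varepsilon$. This involution acts by $-1$ on $\Pic^0$, so $\varepsilon$ is torsion and $z=0$. Thus $z=0$ is a tautological relation for $(6,2,-3,-3)$ and is not one for $(6,2,-2,-4)$. A presentation of $R^*(\Bb)$ in genus two has to decide whether such points on elliptic curves are torsion.
\end{remark}

\end{document}
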